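\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\fd}{\mathrm{fd}}
\DeclareMathOperator{\Hom}{Hom}
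\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\core}{core}

\title{Derived sheaves for knot conormals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isomorphism, the simple sheaves in the derived category of $\bbR^3$ or $S^3$ that are microsupported along a knot conormal. They are described by augmentations together with subspaces or filtrations of twisted cohomology groups. We also extend the correspondence between sheaves and augmentations to an equivalence of categories in all microlocal ranks, and we determine the knots in closed oriented three-manifolds for which this equivalence holds.
\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ in $X=\bbR^3$ or $S^3$ determines the derived category of sheaves on $X$ whose singular support, away from the zero section, lies in the conormal $\Lambda$ of $K$. By \cite{GKS}, this category depends only on the Legendrian isotopy class of $\Lambda$. Gao \cite[Theorems 1.1 and 1.2]{Ga1} listed the simple objects that belong to the abelian category of sheaves. He also proved that, modulo locally constant sheaves and shifts, simple objects correspond bijectively to augmentations of Ng's framed cord algebra \cite{Ng}. This quotient identifies many non-isomorphic sheaves. Our first result classifies the simple objects of the derived category themselves.

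Each augmentation $\epsilon$ has a minimal simple sheaf $\IC_\epsilon$, which is Gao's representative. Let $d=d(\epsilon)$ be its rank on the knot complement. The groups $H^1(S^3;\IC_\epsilon)$ and $H^2(S^3;\IC_\epsilon)$ have a common dimension $h=h(\epsilon)$. In the following table, $\pi$ is the knot group, $m$ is a meridian, and $H^1_{\rm par}(V)$ is the kernel of $H^1(\pi;V)\to H^1(\langle m\rangle;V)$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
augmentation & $\IC_\epsilon$ & $h(\epsilon)$\\
\hline
$\epsilon([e])\ne0$ & $j_*V$, $V$ irreducible KCH & $\dim H^1_{\rm par}(V)$\\
$\epsilon([e])=0$, some $\epsilon([g])\ne0$ & $j_*V$, $V$ irreducible unipotent KCH & $\dim H^1_{\rm par}(V)$\\
all $\epsilon([g])=0$ & $i_*\cG[-1]$, $\cG$ of monodromy $\epsilon(\lambda)$ & $1$ if $\epsilon(\lambda)=1$, else $0$\\
\hline
\end{tabular}
\end{center}

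\begin{thm}[Section \ref{Sec:Simple}]\label{Main1}
Let $X=\bbR^3$ or $S^3$. The simple constructible sheaves along $\Lambda$ in the derived category are, up to isomorphism, exactly the objects
\[
\cL\oplus\cF(\epsilon,S)[a].
\]
Here $\cL$ is a constructible locally constant complex, $a\in\bbZ$, $\epsilon$ is an augmentation, and $S$ is the following datum.
\begin{enumerate}
\item For $X=\bbR^3$, it consists of one subspace in each of
\[
H^1_c(\bbR^3;\IC_\epsilon),\quad H^2_c(\bbR^3;\IC_\epsilon),\quad H^1(\bbR^3;\IC_\epsilon),\quad H^2(\bbR^3;\IC_\epsilon).
\]
These spaces have dimensions $h+d$, $h$, $h$, $h+d$.
\item For $X=S^3$, it consists of a finite $\bbZ$-indexed filtration of $H^1(S^3;\IC_\epsilon)$ and one of $H^2(S^3;\IC_\epsilon)$.
\end{enumerate}
Each $\cF(\epsilon,S)$ is indecomposable. The sheaf determines $a$, $\epsilon$, $S$ and the isomorphism class of $\cL$.
\end{thm}

We prove a more general statement, Theorem \ref{Classify}, which does not assume simpleness. It applies to submanifolds of codimension two in $\bbR^n$ and $S^n$. In characteristic zero it also applies to knots in every closed three-manifold with finite fundamental group.

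The classification depends on extending Gao's bijection to morphisms. Let $\Sh^c_\Lambda(X)$ be the category of all constructible sheaves along $\Lambda$, and let $\Loc^c(X)$ be its subcategory of locally constant objects. The noncommutative cord algebra $C$ is the degree zero cohomology of a dg algebra $\cC$ which acts on microstalks. Write $D^{\fd}(\cC)$ for the derived category of modules with finite-dimensional total cohomology.

\begin{thm}[Proposition \ref{Corep} and Theorem \ref{Moduli}]\label{Main2}
Let $X$ be $\bbR^n$ or a closed manifold with finite fundamental group, of dimension $n\ge3$. Let $K\subset X$ be a closed connected framed submanifold of codimension two. Then the microstalk functor induces an equivalence
\begin{equation}\label{Equivalence}
\Sh^c_\Lambda(X)/\Loc^c(X)\xrightarrow{\ \sim\ }D^{\fd}(\cC).
\end{equation}
For a knot in $S^3$, the dg algebra $\cC$ is quasi-isomorphic to the ordinary algebra $C$.
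\end{thm}

If stalks of infinite rank are allowed, the analogous equivalence holds in every manifold. For constructible sheaves some hypothesis is needed, and in dimension three we find the exact one. A \emph{closed braid} in $S^1\times S^2$ is a link transverse to all the spheres $\{\theta\}\times S^2$.

\begin{thm}[Section \ref{Sec:Three}]\label{Main3}
For a knot $K$ in a closed oriented three-manifold $X$, the following are equivalent.
\begin{enumerate}
\item The functor \eqref{Equivalence} is an equivalence.
\item Every finite-dimensional $C$-module is the microstalk of a constructible sheaf.
\item Either $\pi_1(X)$ is finite, or some finite cover of $(X,K)$ is a closed braid in $S^1\times S^2$.
\end{enumerate}
If $X$ is irreducible, $\pi_1(X)$ is infinite and the ground field is not $\mathbb F_2$, then every knot in $X$ has an augmentation that comes from no constructible sheaf.
\end{thm}

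We now describe the relation to earlier work. The construction of a knot group representation from an augmentation is due to Cornwell \cite{Co} and Gao \cite{Ga1}. Gao extended the correspondence to links in \cite{Ga2}; see also \cite{GL}. Berest, Eshmatov and Yeung \cite{BEY} identified perverse sheaves along a link in $\bbR^3$ with modules over an enlargement of the cord algebra, and our diagrams in Section \ref{Sec:Cord} are a form of their description. The relation between the noncommutative cord algebra and the group ring appears in \cite{CELN,ENS}, and the relation between conormal sheaves and the group ring appears in \cite{Sh}. Equivalences between Floer-theoretic categories and sheaf categories in one-jet spaces are proved in \cite{NRSSZ,Liu}. Derived moduli of sheaves constructible along a knot are studied in \cite{CL}.

Given these descriptions, the equivalence for stalks of arbitrary rank is formal. Parametrizing objects by gluing data is a classical method \cite{BBD,MV}, and our gluing functor is a Tate construction in the spirit of \cite{DG}. What we add is the computation of that functor and the resulting classification, the equivalence in finite rank, and the criterion of Theorem \ref{Main3}. The proof of the criterion uses the vanishing theorem of Friedl and Vidussi \cite{FV}. Throughout, the extra variable $U$ of knot contact homology is set to $1$, and we do not compare $\cC$ with the Legendrian dga in nonzero degrees.

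Section \ref{Sec:Algebra} contains the algebra that we need. Section \ref{Sec:Sheaves} constructs $\cC$, proves Theorem \ref{Main2}, and gives the general classification. Section \ref{Sec:Augs} specializes to dimension three, proves Theorems \ref{Main1} and \ref{Main3}, and ends with an application to the Alexander polynomial.

\begin{notation}\leavevmode
\begin{itemize}
\item $k$ is a field. Gradings are cohomological.
\item $X$ is a connected smooth manifold of dimension $n\ge3$, and $K\subset X$ is a closed connected submanifold of codimension two with a trivialized normal bundle. Knots in $\bbR^3$ and $S^3$ carry the Seifert framing.
\item $i\colon K\to X$ and $j\colon X\setminus K\to X$ are the inclusions.
\item $E$ is the complement of an open tubular neighborhood of $K$, so that $\partial E=K\times S^1$. We write $p\colon\partial E\to K$ for the projection and $s\colon K\to E$ for the push-off onto $K\times\{1\}$. The base point $b$ lies on $K\times\{1\}$.
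\end{itemize}
\end{notation}

\section{The cord algebra and its representations}\label{Sec:Algebra}

\subsection{Knot group}

Put $\pi=\pi_1(E)$, $\Gamma=\pi_1(K)$ and $G=\pi_1(X)$. Let $e\in\pi$ be the identity and $m\in\pi$ the meridian. The push-off induces a homomorphism $\Gamma\to\pi$, which we omit from the notation. Its image commutes with $m$. The map $\pi\to G$ is onto, and its kernel $N$ is generated by the conjugates of $m$. Let $H\subset G$ be the image of $\Gamma$.

Let $\widetilde X$ be the universal cover, and let $\widetilde E,\widetilde K\subset\widetilde X$ be the preimages of $E$ and $K$. Then $\pi_1(\widetilde E)=N$, and the components of $\widetilde K$ correspond to $G/H$.

\begin{defn}
The pair $(X,K)$ has \emph{finite type} if $\widetilde X$, $\widetilde E$ and $\widetilde K$ are homotopy equivalent to finite complexes.
\end{defn}

In this case $N$ is finitely generated and $[G:H]$ is finite. The pair has finite type if $X=\bbR^n$, or if $X$ is closed and $G$ is finite. It also has finite type if a finite cover is a closed braid in $S^1\times S^2$, since then $(\widetilde X,\widetilde K)$ is the product of $\bbR$ with a sphere with finitely many marked points.

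\subsection{Cord algebra}\label{Sec:Cord}

The \emph{cord algebra} is $C=k\Gamma\oplus k\pi$. We write elements of the second summand as $[a]$, with $a\in k\pi$. The product extends that of $k\Gamma$ by
\begin{equation}\label{Product}
\gamma[a]=[\gamma a],\qquad [a]\gamma=[a\gamma],\qquad [a][a']=[a(1-m)a'].
\end{equation}
The element $\mu=1-[e]$ has inverse $1+[m^{-1}]$, and it satisfies $\mu[a]=[ma]$ and $[a]\mu=[am]$.

An \emph{augmentation} is an algebra homomorphism $\epsilon\colon C\to k$. We denote the corresponding one-dimensional module by $k_\epsilon$. For a knot, $\Gamma$ is generated by the longitude $\lambda$, and these are the relations of the framed cord algebra, except that $\lambda$ and $\mu$ are not required to be central. Hence our augmentations are those of \cite{Ng,Ga1}.

\begin{defn}
A \emph{diagram} $(V,M,c,v)$ consists of a $k\pi$-module $V$, a $k\Gamma$-module $M$, and $\Gamma$-linear maps $c\colon V\to M$ and $v\colon M\to V$ with $vc=1-m$.
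\end{defn}

In any diagram, $M$ is a $C$-module on which $[a]$ acts by $c\circ a\circ v$. Diagrams with $M=0$ are the same as $kG$-modules.

\begin{lem}\label{Projective}
The functor $(V,M,c,v)\mapsto M$ is corepresented by the diagram
\[
\bar P=(k\pi,C,c,v),\qquad c(a)=[a],\qquad v(\gamma+[a])=\gamma+(1-m)a.
\]
In particular $\End(\bar P)^{\rm op}=C$, acting on $M$ as above.
\end{lem}

\begin{proof}
For $x\in M$, the maps $a\mapsto a\,v(x)$ on $k\pi$ and $z\mapsto zx$ on $C$ form a morphism of diagrams that sends $1\in C$ to $x$. It is unique because $1\in C$ generates $\bar P$.
\end{proof}

\subsection{Minimal representations}

Let $M$ be a $C$-module. Let $\pi$ act on the space of functions $\Map(\pi,M)$ by $(g'f)(g)=f(gg')$. Define
\[
v(x)(g)=[g]x,\qquad c(f)=f(e),
\]
and let $V_M\subset\Map(\pi,M)$ be the $k\pi$-submodule generated by $v(M)$. The relations \eqref{Product} say that
\[
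\IC(M)=(V_M,M,c,v)
\]
is a diagram inducing the given $C$-module structure. We call $d(M)=\dim V_M$ the \emph{generic rank} of $M$. It is the rank of the block matrix $([gg'])_{g,g'\in\pi}$.

For a $kN$-module $V$, put
\[
V^\circ=\sum_{\nu\in N}(1-\nu)V,\qquad \core(V)=V^\circ/(V^\circ)^N.
\]
This construction commutes with direct sums.

\begin{lem}\label{Minimal}\leavevmode
\begin{enumerate}
\item A diagram $(V,M,c,v)$ has a subdiagram $(V',M)$ which maps onto $\IC(M)$ by the identity on $M$.
\item There are no nonzero morphisms, in either direction, between $\IC(M)$ and a diagram of the form $(U,0)$.
\item If $V$ is a $k\pi$-module, $M=(1-m)V$, $c=1-m$, and $v$ is the inclusion, then $V_M\cong\core(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $V'=k\pi\cdot v(M)$ and send $y\in V'$ to the function $g\mapsto c(gy)$.

(2) A morphism to $(U,0)$ kills $v(M)$, which generates $V_M$. The image of a morphism from $(U,0)$ is a submodule of $V_M$ killed by $c$. It vanishes because $c(gf)=f(g)$.

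(3) Here $V'=V^\circ$. The kernel of the map in (1) consists of the vectors fixed by every conjugate of $m$.
\end{proof}

\begin{lem}\label{FiniteRank}
If $(X,K)$ has finite type, every finite-dimensional $C$-module has finite generic rank.
\end{lem}

\begin{proof}
Choose $g_1,\dots,g_r\in\pi$ which represent all cosets in $G/H$, and such that the elements $m_t=g_tmg_t^{-1}$ generate $N$. Put $U=\sum_t g_tv(M)$. Since $1-m_t=g_tvcg_t^{-1}$ takes values in $U$, the finite-dimensional space $U$ is stable under $N$. Every element of $\pi$ has the form $\nu g_t\gamma$ with $\nu\in N$ and $\gamma\in\Gamma$, and $\gamma v(M)=v(M)$. Hence $V_M=U$.
\end{proof}

\section{Sheaves}\label{Sec:Sheaves}

We work in the unbounded dg derived category of sheaves of $k$-vector spaces. For a manifold $Y$, let $\Loc(Y)$ be the subcategory of complexes with locally constant cohomology. If $Y$ is connected, it is the derived category of modules over the chains $C_*(\Omega Y)$ on the based loop space \cite[Appendix A]{Lu}. Pullback of locally constant complexes along a map $f$ has a left adjoint $f_\sharp$. The stalk of $f_\sharp U$ is the complex of chains on the homotopy fibre of $f$ with coefficients in $U$.

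\subsection{Singular support}

Let $\Sh_\Lambda(X)$ consist of the complexes that are locally constant on $K$ and on $X\setminus K$. For bounded complexes, this is equivalent to having singular support in the union of $\Lambda$ and the zero section \cite[Lemma 3.1]{Ga1}. An object is \emph{constructible} if its stalks have finite-dimensional total cohomology. A superscript $c$ denotes the subcategory of such objects.

An object $\cF$ is glued from $V=j^{-1}\cF$, $W=i^{-1}\cF$ and a map $W\to i^{-1}Rj_*V$. We view $V$ as an object of $\Loc(E)$. In the tubular neighborhood one computes
\[
i^{-1}Rj_*V=Rp_*(V|_{\partial E})=\fib(1-m\colon s^{-1}V\to s^{-1}V).
\]
Thus $\Sh_\Lambda(X)$ is the category of triples
\[
(V,W,T),\qquad V\in\Loc(E),\quad W\in\Loc(K),\quad T\colon p^{-1}W\to V|_{\partial E}.
\]
Put $\cM=\cone(W\to s^{-1}V)$. Giving $W$ with a map to the fibre of $1-m$ is equivalent to giving a factorization
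\[
s^{-1}V\xrightarrow{\ c\ }\cM\xrightarrow{\ v\ }s^{-1}V
\]
of $1-m$ in $\Loc(K)$. The \emph{microstalk} $\Phi\cF$ is the stalk of $\cM$ at the base point. It vanishes exactly when $T$ is invertible, that is, when $\cF\in\Loc(X)$. The sheaf is \emph{simple} if $\Phi\cF$ has one-dimensional total cohomology \cite[Definition 7.5.4]{KS}.

\begin{lem}\label{Heart}
There is a $t$-structure on $\Sh_\Lambda(X)$ for which $\cF\mapsto V$ and $\Phi$ are $t$-exact. Its heart is the category of diagrams.
\end{lem}

\begin{proof}
Glue the standard $t$-structure on $X\setminus K$ to a shifted one on $K$, as in \cite[\S1.4]{BBD}. Thus $\cF\le0$ means that $V\le0$ and $i^{-1}\cF=\fib(c)\le1$, and $\cF\ge0$ means that $V\ge0$ and $i^!\cF=\fib(v)[-1]\ge1$. These conditions say that $V$ and $\cM$ are both $\le0$, respectively both $\ge0$. When both are concentrated in degree zero, the factorization carries no higher homotopies and is a diagram.
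\end{proof}

We call the objects of the heart \emph{perverse}. All truncations below refer to this $t$-structure, which restricts to the standard one on $\Loc(X)$.

\subsection{The microstalk functor}

\begin{prop}\label{Corep}
The functor $\Phi$ is corepresented by a compact object $P$. The dg algebra $\cC=\RHom(P,P)^{\rm op}$ has no cohomology in positive degrees, and $H^0\cC=C$. On the microstalk of a perverse sheaf, this algebra acts as in Section \ref{Sec:Cord}.

If $n=3$, then $H^{-a}\cC\cong H_a(\Omega E;k)$ for $a\ge1$. In particular, $\cC\simeq C$ for every knot in $S^3$.
\end{prop}

\begin{proof}
Let $B_Y\in\Loc(Y)$ corepresent the stalk at the base point. Its own stalk is $C_*(\Omega Y)$. Let $\iota\colon\partial E\to E$ be the inclusion. The stalks of $V$ and $W$ are corepresented by the triples
\[
P_E=(B_E,0,0),\qquad P_K=(\iota_\sharp p^{-1}B_K,\ B_K,\ \text{unit}).
\]
The transformation $T$ is induced by a map $P_E\to P_K$, and its fibre $P$ corepresents $\Phi$. The object $P$ is compact because $\Phi$ commutes with direct sums.

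On $E$, the map $P_E\to P_K$ is obtained by applying $\iota_\sharp$ to $B_{\partial E}\to p^{-1}B_K$. This last map is the external product of $B_K$ with the map $k[m^{\pm1}]\to k$ of local systems on the circle, whose kernel is free of rank one. Hence $P$ has components $V\simeq B_E$ and $W\simeq B_K[-1]$. Since $\cC=\Phi P$, we obtain a triangle of complexes
\begin{equation}\label{Loops}
C_*(\Omega E)\to\cC\to C_*(\Omega K)\xrightarrow{+1}.
\end{equation}
It follows that $\cC\le0$ and $P\le0$. The degree zero perverse cohomology of $P$ therefore corepresents $\Phi$ on the heart, and it is $\bar P$ by Lemma \ref{Projective}. This identifies $H^0\cC$ and its action.

If $n=3$, the components of $\Omega K$ are contractible, and \eqref{Loops} gives the remaining cohomology. The exterior of a knot in $S^3$ is aspherical.
\end{proof}

From now on we regard $\Phi$ as a functor to $D(\cC)$. Since $P$ is compact, $\Phi$ has fully faithful left and right adjoints $\Phi_!$ and $\Phi_*$. Its kernel is $\Loc(X)$. We thus have a recollement \cite[\S1.4]{BBD}. The inclusion of $\Loc(X)$ has a left adjoint $L$ and a right adjoint $R$, and there are triangles
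\begin{equation}\label{Triangles}
\Phi_!\Phi\cF\to\cF\to L\cF\xrightarrow{+1},\qquad
R\cF\to\cF\to\Phi_*\Phi\cF\xrightarrow{+1}.
\end{equation}
The functors $L$ and $\Phi_!$ are right $t$-exact, while $R$ and $\Phi_*$ are left $t$-exact.

\subsection{Moduli}

We first study sheaves modulo locally constant ones.

\begin{lem}\label{Degreewise}
Suppose that $(X,K)$ has finite type and $\cF$ is constructible. Then $L\cF$ is bounded above, and its stalk has finite-dimensional cohomology in each degree.
\end{lem}

\begin{proof}
Boundedness follows from right $t$-exactness. Let $q\colon E\to X$ be the inclusion. A map from $(V,W,T)$ to a locally constant complex consists of compatible maps out of $V$ and $W$. Hence $L\cF$ is the homotopy pushout of
\[
q_\sharp V\longleftarrow(q\iota)_\sharp p^{-1}W\longrightarrow i_\sharp W.
\]
For $Y=E$, $\partial E$ or $K$, the homotopy fibre of $Y\to X$ maps to the preimage $\widetilde Y\subset\widetilde X$ with fibre $\Omega\widetilde X$. The space $\widetilde Y$ is homotopy equivalent to a finite complex. By Serre's theorem, $\Omega\widetilde X$ has finite-dimensional homology in each degree. The Serre spectral sequence now gives the assertion for each of the three terms.
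\end{proof}

\begin{thm}\label{Moduli}\leavevmode
\begin{enumerate}
\item For every $(X,K)$, the functor $\Phi$ induces an equivalence $\Sh_\Lambda(X)/\Loc(X)\simeq D(\cC)$.
\item A finite-dimensional $C$-module $M$ is the microstalk of a constructible sheaf if and only if $d(M)<\infty$. Every such sheaf is isomorphic to $\IC(M)$ in $\Sh^c_\Lambda(X)/\Loc^c(X)$.
\item If $(X,K)$ has finite type, then \eqref{Equivalence} is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is part of the recollement.

(2) If $d(M)$ is finite, then $\IC(M)$ is constructible. Conversely, let $\cF$ be constructible with $\Phi\cF\cong M$. Its perverse cohomology in nonzero degrees consists of local systems of finite rank, so we may replace $\cF$ by its degree zero perverse cohomology. By Lemma \ref{Minimal}(1), $\IC(M)$ is then a subquotient of $\cF$, and the discarded pieces are local systems of finite rank.

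(3) Let $\cF$ and $\cF'$ be constructible, and put $\cF_r=\fib(\cF\to\tau_{\ge-r}L\cF)$. By Lemma \ref{Degreewise}, $\cF_r$ is constructible and $\cF_r\to\cF$ is invertible in the quotient. The natural map $\Phi_!\Phi\cF\to\cF_r$ has cone $\tau_{<-r}L\cF$. Since $\cF'$ is bounded, for large $r$ we have
\[
\Hom(\cF_r,\cF')\cong\Hom(\Phi_!\Phi\cF,\cF')=\Hom_{D(\cC)}(\Phi\cF,\Phi\cF').
\]
This proves fullness. It also shows that a map $\cF\to\cF'$ killed by $\Phi$ vanishes on $\cF_r$ for large $r$, and hence vanishes in the quotient. Every morphism in the quotient is the composite of such an ordinary map with an isomorphism, so the functor is faithful.

The essential image is therefore a triangulated subcategory. By (2) and Lemma \ref{FiniteRank}, it contains all finite-dimensional $C$-modules. Since $\cC\le0$, every object of $D^{\fd}(\cC)$ is a finite iterated extension of shifts of these.
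\end{proof}

\subsection{Classification}

In this subsection we assume that we are in one of two cases.
\begin{itemize}
\item The \emph{Euclidean case}: $X=\bbR^n$.
\item The \emph{spherical case}: $X$ is closed, $G$ is finite of order invertible in $k$, and $\widetilde X$ is homotopy equivalent to $S^n$.
\end{itemize}
Both have finite type.

For $Q\in\Loc(X)$, the stalk cohomology $H^*Q$ is a graded module over $B=H_*(\Omega X;k)$. In the Euclidean case $B=k$. In the spherical case $B=k[u]\rtimes G$, where $u$ lowers the degree by $n-1$ and $G$ acts on $u$ by signs. By averaging over $G$, a graded $B$-module is projective if it is free over $k[u]$. In both cases, then, graded $B$-modules have projective dimension at most one. Realizing two-term projective resolutions in $\Loc(X)$ gives the following standard facts.
\begin{enumerate}
\item[(a)] Every graded $B$-module is of the form $H^*Q$.
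\item[(b)] Every homomorphism $H^*Q\to H^*Q'$ is induced by a morphism $Q\to Q'$. In particular, $H^*Q$ determines $Q$ up to isomorphism.
\item[(c)] The morphism in (b) is unique up to homotopy if $H^*Q$ is projective.
\end{enumerate}

For $M\in D(\cC)$, define
\[
\Theta(M)=L\Phi_*M=\cone(\Phi_!M\to\Phi_*M)\in\Loc(X),
\]
and write $\Theta^*(M)$ for its stalk cohomology. Applying $L$ to the second triangle in \eqref{Triangles} gives, for $M=\Phi\cF$,
\begin{equation}\label{Tate}
R\cF\to L\cF\xrightarrow{\ f\ }\Theta(M)\xrightarrow{+1}.
\end{equation}
The maps $\cF\to L\cF$ and $\Phi_*M\to\Theta(M)$ have the same fibre $\Phi_!M$. Therefore
\begin{equation}\label{Pullback}
\cF\cong\Phi_*M\times_{\Theta(M)}L\cF.
\end{equation}
Conversely, any map $f\colon Q\to\Theta(M)$ in $\Loc(X)$ defines a sheaf by this homotopy pullback. The sheaf has microstalk $M$, and $L$ sends it to $Q$. So isomorphism classes in $\Sh_\Lambda(X)$ correspond to isomorphism classes of triples $(M,Q,f)$. We must determine which triples give constructible sheaves and put them in normal form.

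\begin{defn}
A \emph{lattice} in $\Theta^*(M)$ is a graded $B$-submodule $S$ such that $S^a=\Theta^a(M)$ for $a\ll0$ and $S^a=0$ for $a\gg0$.
\end{defn}

\begin{lem}\label{Lattice}
Let $M\in D^{\fd}(\cC)$.
\begin{enumerate}
\item In the spherical case, $\RHom(\cL,\Theta(M))=0$ for all $\cL\in\Loc^c(X)$, and $u$ acts bijectively on $\Theta^*(M)$.
\item If $\cF$ is constructible with microstalk $M$, then $H^*L\cF\to\Theta^*(M)$ has finite-dimensional kernel, and its image is a lattice.
\item Each $\Theta^a(M)$ is finite-dimensional. In the Euclidean case, so is $\Theta^*(M)$. Every lattice is a projective $B$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Adjunction gives $\RHom(\cL,\Phi_*M)=0$. Since $X$ is closed, Verdier duality gives
\[
\RHom(\cL,\Phi_!M)^\vee
=R\Gamma(X;\cL^\vee\otimes\Phi_!M)^\vee
=\RHom(\Phi_!M,\cL\otimes\omega_X).
\]
The last complex vanishes because $\cL\otimes\omega_X$ is locally constant. This proves the first assertion.

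The cone of $u\colon B_X[n-1]\to B_X$ has cohomology $kG$ in degree zero. It is therefore the finite rank local system $\cL_G$ associated with the regular representation. For $Q\in\Loc(X)$ we obtain
\begin{equation}\label{Fibre}
R\Gamma(\widetilde X;Q)=\RHom(\cL_G,Q)=\fib(u\colon Q_b\to Q_b[1-n]).
\end{equation}
Taking $Q=\Theta(M)$ proves the second assertion.

(2) The complex $R\cF$ is bounded below, so by \eqref{Tate} the map is bijective in all sufficiently negative degrees. Now apply Lemma \ref{Degreewise}.

(3) By Theorem \ref{Moduli}(3), a sheaf $\cF$ as in (2) exists. In the Euclidean case, adjunction and Verdier duality identify $R\cF$ and $L\cF$ with the constant complexes
\begin{equation}\label{Euclid}
R\cF=R\Gamma(\bbR^n;\cF),\qquad L\cF=R\Gamma_c(\bbR^n;\cF)[n].
\end{equation}
Both are finite-dimensional, and hence so is $\Theta^*(M)$. In the spherical case, $\Theta^a(M)$ is finite-dimensional for $a\ll0$, and then for all $a$ by (1). A lattice is finitely generated and torsion-free over $k[u]$, so it is free over $k[u]$ and projective over $B$.
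\end{proof}

Given a lattice $S$, facts (a)--(c) provide an object $Q_S$ and a map $f_S\colon Q_S\to\Theta(M)$ inducing the inclusion of $S$. They are unique up to isomorphism. Let $\cF(M,S)$ be the sheaf associated with $(M,Q_S,f_S)$.

\begin{thm}\label{Classify}
In the Euclidean and spherical cases, the objects of $\Sh^c_\Lambda(X)$ are, up to isomorphism, exactly the sheaves
\[
\cL\oplus\cF(M,S),
\]
where $\cL\in\Loc^c(X)$, $M\in D^{\fd}(\cC)$, and $S\subset\Theta^*(M)$ is a lattice. Two such sheaves are isomorphic if and only if $\cL\cong\cL'$ and some isomorphism $M\to M'$ carries $S$ to $S'$. If $M$ is indecomposable, so is $\cF(M,S)$.
\end{thm}

\begin{proof}
Let $\cF$ be constructible, with triple $(M,Q,f)$. By Lemma \ref{Lattice}, the image $S$ of $H^*f$ is a lattice, its kernel is finite-dimensional, and $H^*Q\to S$ splits. Facts (a) and (b) then give a decomposition $Q\cong\cL\oplus Q_S$, where $H^*\cL=\ker H^*f$.

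The restriction of $f$ to $\cL$ is null. In the Euclidean case this holds because it is zero on cohomology, and in the spherical case it follows from Lemma \ref{Lattice}(1). The restriction of $f$ to $Q_S$ is homotopic to $f_S$ by (c). Thus \eqref{Pullback} gives $\cF\cong\cL\oplus\cF(M,S)$.

Next we show that every $\cF(M,S)$ is constructible. By Theorem \ref{Moduli}(3) and the preceding argument, this is true for at least one lattice $S_0\subset\Theta^*(M)$. An inclusion of lattices $S'\subset S$ induces a map $Q_{S'}\to Q_S$ over $\Theta(M)$, by (b) and (c). Hence it induces a map $\cF(M,S')\to\cF(M,S)$. The cone is locally constant with cohomology $S/S'$, which is finite-dimensional by Lemma \ref{Lattice}(3). Comparing both $S$ and $S_0$ with $S\cap S_0$ proves constructibility.

The sheaf $\cF=\cL\oplus\cF(M,S)$ determines $M=\Phi\cF$. It determines $S$ and $H^*\cL$ as the image and kernel of $H^*L\cF\to\Theta^*(M)$. Together with (b), this shows that the stated conditions for an isomorphism are necessary. They are sufficient by (b) and (c).

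Finally, a locally constant summand of $\cF(M,S)$ would contribute to the kernel of $H^*f_S$, so there is none. If $M$ is indecomposable, then in any decomposition of $\cF(M,S)$ one summand has zero microstalk, and that summand vanishes.
\end{proof}

For modules concentrated in degree zero, the lattices can be read from ordinary sheaf cohomology. By a \emph{finite filtration} of a vector space $U$ we mean a decreasing sequence $(F^aU)_{a\in\bbZ}$ which equals $U$ for $a\ll0$ and $0$ for $a\gg0$.

\begin{prop}\label{Compute}
Let $M$ be a finite-dimensional $C$-module, and put $\Theta^*=\Theta^*(M)$. Then $\IC(M)\cong\cF(M,\Theta^{\le-1})$. Moreover:
\begin{enumerate}
\item In the Euclidean case,
\[
\Theta^a\cong
\begin{cases}
H^{a+n}_c(\bbR^n;\IC(M)),&a\le-1,\\
H^{a+1}(\bbR^n;\IC(M)),&a\ge0.
\end{cases}
\]
The lattices are all the graded subspaces.
\item In the spherical case, $H^r(\widetilde X;\IC(M))\cong\Theta^{r-1}$ for $1\le r\le n-1$, and these cohomology groups vanish for all other $r$. A lattice is equivalent to a finite $G$-stable filtration of each of the $n-1$ groups.
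\end{enumerate}
\end{prop}

\begin{proof}
Put $\cF=\IC(M)$. Since $\cF$ is perverse, $L\cF\le0$ and $R\cF\ge0$. By Lemma \ref{Minimal}(2), both have zero cohomology in degree zero. The triangle \eqref{Tate} therefore gives
\begin{equation}\label{ICformula}
H^*L\cF=\Theta^{\le-1},\qquad
H^rR\cF=
\begin{cases}
\Theta^{r-1},&r\ge1,\\
0,&r\le0.
\end{cases}
\end{equation}
This proves the first assertion. With \eqref{Euclid}, it also proves (1).

In the spherical case, \eqref{ICformula} shows that $u\colon H^rR\cF\to H^{r+1-n}R\cF$ is bijective for $r\ge n$, and has zero target for $r\le n-1$. Since $\RHom(\cL_G,\cF)=\RHom(\cL_G,R\cF)$, formula \eqref{Fibre} gives the stated cohomology. To a lattice $S$ we associate the filtrations
\[
F^a\Theta^{r-1}=u^aS^{\,r-1+a(n-1)},\qquad 1\le r\le n-1.
\]
Because $u$ is bijective, this matches lattices with families of finite $G$-stable filtrations.
\end{proof}

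\section{Augmentations}\label{Sec:Augs}

In this section $n=3$, so that $K$ is a knot.

\subsection{Simple sheaves and augmentations}\label{Sec:Simple}

The microstalk of a simple sheaf is $k_\epsilon[a]$ for a unique augmentation $\epsilon$ and a unique integer $a$. For a constructible simple perverse sheaf, $\epsilon([g])=cgv$ is the trace of $(1-m)g$ on $V$. Similarly, $\epsilon(\lambda)$ is the trace of $\lambda$ on $V$ minus its supertrace on $W$. Thus $\epsilon$ is the augmentation defined in \cite[\S4.1]{Ga1}. Put $\IC_\epsilon=\IC(k_\epsilon)$.

Recall that a representation of $\pi$ in which $1-m$ has rank one is called \emph{KCH} if $m$ is diagonalizable, and \emph{unipotent KCH} otherwise.

\begin{proof}[Proof of Theorem \ref{Main1} and of the table]
The automorphisms of $k_\epsilon$ in $D(\cC)$ are scalars, so they preserve every lattice. Theorem \ref{Classify} and Proposition \ref{Compute} now give the classification, with $\cF(\epsilon,S)=\cF(k_\epsilon,S)$. It remains to identify $\IC_\epsilon$ and to compute the dimensions.

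If all $\epsilon([g])$ vanish, then $V_{k_\epsilon}=0$. Hence $\IC_\epsilon=i_*\cG[-1]$, where $\cG$ has rank one and monodromy $\epsilon(\lambda)$. Its first and second cohomology groups are $H^0(K;\cG)$ and $H^1(K;\cG)$, which gives the third row.

Otherwise, put $V=V_{k_\epsilon}$. Then $c$ is surjective and $v$ is injective, so $1-m=vc$ has rank one and trace $\epsilon([e])$. Also $W=\ker c=V^m$, so $\IC_\epsilon$ is the underived direct image $j_*V$. A nonzero submodule of $V$ contains a function $f$ with $f(e)\ne0$. It then contains $(1-m)f=v(f(e))$, which generates $V$. So $V$ is irreducible. The Leray spectral sequence of $j$ gives an exact sequence
\[
0\to H^1(S^3;j_*V)\to H^1(\pi;V)\to H^0(K;R^1j_*V).
\]
The last group embeds in $H^1(\langle m\rangle;V)$. This gives the first two rows.

By Proposition \ref{Compute}(2), $H^*(S^3;\IC_\epsilon)$ is concentrated in degrees $1$ and $2$. Its Euler characteristic is zero, since both $K$ and $S^3\setminus K$ have zero compactly supported Euler characteristic. Hence the two groups have the same dimension $h$.

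Finally, remove the point at infinity. The stalk of $\IC_\epsilon$ there is $V$, and its costalk is $V[-3]$. With coefficients in $\IC_\epsilon$, we obtain exact sequences
\[
0\to V\to H^1_c(\bbR^3)\to H^1(S^3)\to0,\qquad
0\to H^2(S^3)\to H^2(\bbR^3)\to V\to0,
\]
and isomorphisms $H^2_c(\bbR^3)\cong H^2(S^3)$ and $H^1(\bbR^3)\cong H^1(S^3)$. All other groups vanish.
\end{proof}

\begin{rmk}
The classification also describes the reducible KCH representations in Gao's list. For $\cF=\cF(\epsilon,S)$ we have $H^*L\cF=S$ and $H^aR\cF=(\Theta^*/S)^{a-1}$. By \eqref{Triangles}, $\cF$ is therefore perverse exactly when $\Theta^{\le-2}\subset S\subset\Theta^{\le0}$. If $\epsilon([e])\ne0$, then $cv\ne0$, so the constructible perverse sheaves with microstalk $k_\epsilon$ are the sheaves $j_*V$ with $V$ a KCH representation inducing $\epsilon$. Hence such representations without a trivial summand correspond to pairs of subspaces of $H^1(S^3;\IC_\epsilon)$ and $H^2(S^3;\IC_\epsilon)$.
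\end{rmk}

\subsection{The correspondence in three-manifolds}\label{Sec:Three}

Let $X$ be a closed oriented three-manifold. By Theorem \ref{Moduli}(2), the correspondence fails as soon as there is a finite-dimensional $C$-module of infinite generic rank. We give three constructions of such modules.

\begin{lem}\label{Index}
If $[G:H]$ is infinite, there is a two-dimensional $C$-module of infinite generic rank.
\end{lem}

\begin{proof}
Let $\Gamma$ act trivially on $k^2$. Let $[g]$ act by the elementary matrix $E_{12}$ if $g$ maps into $H$, and by zero otherwise. The relations \eqref{Product} hold because $E_{12}^2=0$ and $m$ is trivial in $G$. The space $V_M$ contains a nonzero function supported on the preimage of each right coset of $H$.
\end{proof}

The second construction handles the remaining cases in which $G$ is infinite.

\begin{lem}\label{ThreeStep}
Let $\pi'\subset\pi$ be a subgroup of finite index which contains $N$, with $\pi'/N\cong\bbZ$. Put $A=k[\pi'/N]=k[t^{\pm1}]$. Suppose that $H_1(N;V)$ has positive rank over $A$ for some finite-dimensional $k\pi'$-module $V$. Then some finite-dimensional $C$-module has infinite generic rank.
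\end{lem}

\begin{proof}
We construct a $k\pi'$-module $U$ with successive subquotients $V^\vee$, $A$ and $V$.

The group $\pi'$ is finitely presented, so $H_1(N;V)=H_1(\pi';V\otimes A)$ is finitely generated over $A$. Choose a nonzero $A$-linear map $\partial\colon H_1(N;V)\to A$. Its image $J$ is a nonzero ideal. Since $\Ext^2_A=0$, the spectral sequence
\[
\Ext^r_A(H_{r'}(N;V),A)\Longrightarrow\Ext^{r+r'}_{k\pi'}(V,A)
\]
shows that $\partial$ is the connecting map in $N$-homology of an extension $z\in\Ext^1_{k\pi'}(V,A)$.

By Shapiro's lemma,
\[
\Ext^1_{k\pi'}(A,V^\vee)=H^1(N;V^\vee)=\Hom_k(H_1(N;V),k).
\]
Let $w_0$ be the functional taking $y$ to the constant coefficient of $\partial y$. It is not $A$-torsion, because $J\ne0$. Thus $Aw_0$ is infinite-dimensional. On the other hand,
\[
\Ext^2_{k\pi'}(V,V^\vee)=H^2(\pi';\Hom(V,V^\vee))
\]
is finite-dimensional. We can therefore choose $w\in Aw_0\setminus\{0\}$ whose Yoneda product with $z$ is zero. Let
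\[
0\to V^\vee\to U'\to A\to0
\]
represent $w$. Its connecting map $\delta\colon A\to H^1(N;V^\vee)$ is $a\mapsto aw$, and so it is injective. Since the Yoneda product vanishes, $z$ lifts to $\Ext^1_{k\pi'}(V,U')$. This gives a module $U\supset U'$ such that $U/V^\vee$ is the extension $z$.

For $\nu\in N$ we have $(1-\nu)U'\subset V^\vee$. Hence $1-\nu$ has rank at most $2\dim V$ on $U$.

We claim that $\core(U)$ is infinite-dimensional. The long exact sequence in homology gives $J=A\cap(U/V^\vee)^\circ$, and $(U/V^\vee)^\circ$ is the image of $U^\circ$. So $U^\circ\cap U'$ maps onto $J$. The composite
\[
U^\circ\cap U'\longrightarrow J\xrightarrow{\ \delta\ }H^1(N;V^\vee)
\]
kills the $N$-invariant vectors and has infinite-dimensional image. This proves the claim.

Now induce $U$ to a $k\pi$-module $\widehat U$. As an $N$-module, $\widehat U$ is a finite direct sum of conjugates of $U$, one of which is $U$. Thus $M=(1-m)\widehat U$ is finite-dimensional and $\core(\widehat U)$ is infinite-dimensional. Apply Lemma \ref{Minimal}(3).
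\end{proof}

The third construction produces augmentations.

\begin{lem}\label{RankOne}
Suppose that $X$ is irreducible and $G$ is infinite. For each $\mu_0\in k\setminus\{0,1\}$ there is an augmentation $\epsilon$ with $\epsilon(\mu)=\mu_0$ and $d(k_\epsilon)=\infty$.
\end{lem}

\begin{proof}
By the sphere theorem $X$ is aspherical, so $G$ is torsion-free. The cover $X'$ associated with $H$ is thus homotopy equivalent to a point or a circle. In particular it is not closed, and $[G:H]=\infty$.

Let $K'\subset X'$ be the lift of $K$ at the base point. It maps homeomorphically to $K$. Since $H_2(X')=0$ and $H_1(X')$ is free, the meridian of $K'$ generates an infinite cyclic summand of $H_1(X'\setminus K')$. Choose a character of this group taking the meridian to $\mu_0$. It induces a character $\chi\colon\pi'\to k^\times$ on the preimage $\pi'\subset\pi$ of $H$. If $g\notin\pi'$, then $gmg^{-1}$ lifts to a meridian of another component of the preimage of $K$, and so $\chi(gmg^{-1})=1$.

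Define $\epsilon=\chi$ on $\Gamma$, and
\[
\epsilon([g])=
\begin{cases}
(1-\mu_0)\chi(g),&g\in\pi',\\
0,&g\notin\pi'.
\end{cases}
\]
The first two relations in \eqref{Product} are clear. For the third, both sides vanish if $gg'\notin\pi'$. If $gg'\in\pi'$, then
\[
\epsilon([g(1-m)g'])=(1-\mu_0)\chi(gg')\bigl(1-\chi(gmg^{-1})\bigr).
\]
This is $(1-\mu_0)^2\chi(gg')$ for $g\in\pi'$ and zero otherwise, so it equals $\epsilon([g])\epsilon([g'])$. The translates of $g\mapsto\epsilon([g])$ are supported on infinitely many distinct cosets of $\pi'$. Hence $d(k_\epsilon)=\infty$.
\end{proof}

We use the following theorem of Friedl and Vidussi \cite[Theorem 1.1 and Lemma 2.1]{FV}. Let $Y$ be a compact connected orientable three-manifold with toroidal boundary. Suppose that a nonzero class $\phi\colon\pi_1(Y)\to\bbZ$ is not induced by a fibration over the circle. Then $\pi_1(Y)$ has a finite quotient $D$ such that $H_1(Y;\bbZ[D]\otimes\bbZ[t^{\pm1}])$ is not a torsion $\bbZ[t^{\pm1}]$-module. Here $g$ acts on the second factor by $t^{\phi(g)}$.

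\begin{proof}[Proof of Theorem \ref{Main3}]
Condition (3) implies finite type, so it implies (1) by Theorem \ref{Moduli}(3). Clearly (1) implies (2). The last assertion follows from Lemma \ref{RankOne} and Theorem \ref{Moduli}(2).

Assume (2), and suppose that $G$ is infinite. By Lemma \ref{Index}, $H$ has finite index, so $H\cong\bbZ$. Let $X'$ be the finite cover associated with $H$. Let $E'$ and $K'$ be the full preimages of $E$ and $K$. Put $\pi'=\pi_1(E')$, and let $\phi\colon\pi'\to H\cong\bbZ$ be the natural surjection, whose kernel is $N$.

Suppose that $\phi$ is not induced by a fibration. Take $D$ as in the theorem of Friedl and Vidussi. The ranks of the boundary matrices of the twisted chain complex cannot increase when we pass from $\mathbb Q(t)$ to $k(t)$. Hence
\[
H_1(N;kD)=H_1(E';kD\otimes k[t^{\pm1}])
\]
has positive rank over $k[t^{\pm1}]$. Lemma \ref{ThreeStep} then contradicts (2).

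So $\phi$ is induced by a fibration $E'\to S^1$. The class $\phi$ vanishes on meridians. It is nonzero on every longitude, because $K$ has infinite order in $G$. The boundary of a fibre therefore consists of meridians. After an isotopy, the fibration extends by meridian discs to a fibration of $X'$ with fibres transverse to $K'$. The extension induces an isomorphism $\pi_1(X')\to\bbZ$, so its fibre is connected and simply connected. Thus $X'$ is an oriented $S^2$-bundle over the circle, and $K'$ is a closed braid in $X'\cong S^1\times S^2$.
\end{proof}

\begin{rmk}
Irreducibility cannot be dropped from the last assertion of Theorem \ref{Main3}. Take $K=S^1\times\{\mathrm{pt}\}$ in $(S^1\times S^2)\#Y$. Then $m=e$, so $[g]^2=0$ in $C$ and every augmentation has generic rank zero. We do not determine all the knots in reducible manifolds for which the correspondence holds in microlocal rank one.
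\end{rmk}

\subsection{Alexander polynomial}

We return to a knot in $S^3$. The number $h(\epsilon)$ can be recovered from the cord algebra alone.

\begin{cor}\label{ExtCor}
For augmentations $\epsilon,\epsilon'$ and every $a\ge4$,
\[
\dim\Ext^a_C(k_\epsilon,k_{\epsilon'})=2\,h(\epsilon)\,h(\epsilon').
\]
In particular, a simple constructible sheaf on $S^3$ with augmentation $\epsilon$ is unique up to shifts and locally constant summands if and only if $\Ext^4_C(k_\epsilon,k_\epsilon)=0$.
\end{cor}

\begin{proof}
Put $\cF=\IC_\epsilon$ and $\cF'=\IC_{\epsilon'}$. Since $\cC\simeq C$, the first triangle in \eqref{Triangles} gives a triangle
\[
\RHom(L\cF,R\cF')\to\RHom(\cF,\cF')\to\RHom_C(k_\epsilon,k_{\epsilon'})\xrightarrow{+1}.
\]
The middle term has no cohomology above degree $3$. Indeed, it is an extension of $\RHom_E(V,V')$ by $\RHom_K(W,i^!\cF')$. Here $E$ has the homotopy type of a $2$-complex, $W$ lies in degrees $0,1$, the complex $i^!\cF'$ lies in degrees $1,2$, and $K$ is a circle.

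By \eqref{ICformula}, $H^*L\cF$ is free over $k[u]$, with $h(\epsilon)$ generators in each of the degrees $-1$ and $-2$. Also $H^rR\cF'$ has dimension $h(\epsilon')$ for every $r\ge1$. The first term therefore has cohomology of dimension $2h(\epsilon)h(\epsilon')$ in each degree at least $3$. This proves the formula. The last assertion follows from Theorem \ref{Main1}(2).
\end{proof}

\begin{eg}
For $\mu_0\in k\setminus\{0,1\}$, consider the abelian augmentation
\[
\epsilon(\lambda)=1,\qquad \epsilon([g])=(1-\mu_0)\mu_0^{\operatorname{lk}(K,g)}.
\]
Its minimal representation $V$ is the character $m\mapsto\mu_0$. Since $H^1(\langle m\rangle;V)=0$, we have $h(\epsilon)=\dim H^1(\pi;V)$. This is the dimension of the space of homomorphisms from the Alexander module to $k[t^{\pm1}]/(t-\mu_0)$. So the simple sheaf of $\epsilon$ is unique in the sense of Corollary \ref{ExtCor} exactly when $\Delta_K(\mu_0)\ne0$.

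At a simple root of $\Delta_K$ we have $h=1$, and the indecomposable sheaves with microstalk $k_\epsilon$ are indexed by $\bbZ^2$. For the connected sum of $r$ trefoils, with $k=\mathbb C$ and $\mu_0^2-\mu_0+1=0$, we have $h=r$. When $r\ge2$, the indecomposable sheaves with this one augmentation form positive-dimensional families, parametrized by products of two flag varieties. All of them become isomorphic modulo local systems.
\end{eg}

\end{document}
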